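\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathfrak p}
\newcommand{\sh}[1]{{\mathcal #1}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Mod}{\operatorname{Mod}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
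\title{Injective spectra and principal right ideal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every locally noetherian noncommutative space $X$ over a field is a weakly closed subspace of $\Mod R$ for a simple principal right ideal domain $R$, in such a way that $\Inj(\Mod R)$ consists of $\Inj(X)$ and one generic point. For the weak Zariski topology, we determine all injective spectra, and also those of the topologically irreducible affine spaces. As applications we obtain a right noetherian ring whose injective spectrum is not sober in the Zariski topology, and a right V-domain which is not a left V-domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In noncommutative algebraic geometry a space is a Grothendieck category, and the affine spaces are the categories of modules over rings. Commutative experience suggests that the affine spaces are very special, and that the simplest of them are the ``curves'' which come from principal ideal domains. One way to test this intuition is to attach a topological space to each category and ask which topological spaces occur.

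For a locally noetherian space $X$, Pappacena \cite{Pap} studies the set $\Inj(X)$ of indecomposable injectives with its weak Zariski topology. His structure theorem describes a topologically irreducible space as the saturation of $\sigma[M]$ for a critical module $M$ of top dimension, whose injective hull is the generic point \cite[Theorem 5.3, Proposition 5.8]{Pap}. (The top dimension must be attained by a noetherian module; see Example \ref{limit example}.) This leaves open what the rest of such a space can look like. Kanda showed that every partially ordered set is the atom spectrum of some Grothendieck category. With locally noetherian categories he realized the finite partially ordered sets and, under a countability hypothesis, some infinite ones \cite[Theorems 1.2, 1.4, 7.23]{Kan1}; see also \cite{Kan2}. These results do not provide rings. For right noetherian rings, Gulliver \cite{Gul1,Gul2} studied the coarser Zariski topology, and asked whether the injective spectrum is always a spectral space \cite[Question 2]{Gul2}.

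The goal of this paper is to show that the complement of the generic point is arbitrary, even for the simplest affine spaces. Our main result, Theorem \ref{main}, says that \emph{every locally noetherian space $X$ over a field is a weakly closed subspace of $\Mod R$ for a simple principal right ideal domain $R$, and the saturation of $X$ is the category of all torsion $R$-modules.} If $X$ is hereditary, then $X$ itself can be taken to be the category of torsion modules. The closest earlier constructions that we know are the principal right ideal domains of Jategaonkar \cite{Jat}, of Cozzens \cite{Coz}, and of Cohn and Schofield \cite{CS}, which realize particular categories of torsion modules.

The paper is arranged as follows. In section 2 we place $X$ inside the module category of a large ring, which need not be noetherian. Section 3 contains the main step. There we let a division ring act on a projective module ``up to noetherian error,'' and show that the division ring can be enlarged so as to approximate any endomorphism. The main theorem follows in section 4. Already for $X=\Mod k$ it yields a domain whose proper cyclic right modules are all injective, but which has no injective simple left module (Corollary \ref{V cor}). This settles negatively the old questions of whether the PCI property and the property of being a V-domain are left-right symmetric; see \cite{CF,Dam,JLL}. In section 5 we prove that the injective spectra, with the weak Zariski topology, are exactly the partially ordered sets with the ascending chain condition. We also determine the countable spectra with the more informative Ziegler topology (Theorem \ref{spectra}). In section 6 we show that the spectra of topologically irreducible affine spaces are exactly those with a least element (Theorem \ref{irreducible}), and we answer Gulliver's question negatively.

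Some limitations should be mentioned. Our rings are noetherian on one side only, in general. We do not classify the uncountable spectra with the Ziegler topology, nor the spectra of reducible affine spaces. Examples \ref{uncountable example} and \ref{reducible example} show that there are further obstructions in both cases.

\section{Noncommutative spaces}

\subsection{Basic definitions}
A \emph{space} $X$ is a locally noetherian Grothendieck category $\Mod X$, and $\mod X$ is its category of noetherian objects. We call $X$ \emph{affine} if $X\simeq\Mod R$ for a right noetherian ring $R$, and \emph{hereditary} if $\Ext^2_X=0$. A \emph{weakly closed subspace} is a full subcategory closed under subquotients and direct sums. Its \emph{saturation} is the smallest localizing subcategory containing it.

\textbf{Throughout, $k$ is a perfect field.} A space is \emph{over $k$} if it is $k$-linear. Since prime fields are perfect, every space which is linear over some field is covered by this convention. Modules are right modules, $k$ acts centrally on bimodules, and $\otimes$ means $\otimes_k$.

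If $\sh B$ is an essentially small abelian category, then its ind-completion $\Ind\sh B$ is a Grothendieck category whose finitely presented objects are those of $\sh B$. The inclusion of $\sh B$ is exact and preserves all Ext groups \cite[Section 8.6, Theorem 15.3.1]{KS}. The assignments $X\mapsto\mod X$ and $\sh B\mapsto\Ind\sh B$ match spaces with essentially small abelian categories whose objects are noetherian \cite[II.4]{Gab}.

\begin{defn}
An \emph{embedding} of $\mod X$ in $\Mod S$ is an exact, fully faithful functor $F$ such that each submodule of each $F(A)$ is $F(B)$ for some $B\leq A$.
\end{defn}

If $S$ is right noetherian, an embedding extends by direct limits to an equivalence of $X$ with a weakly closed subspace of $\Mod S$.

\begin{lemma}\label{criterion}
Let $F:\mod X\to\Mod S$ be exact and faithful. If each cyclic submodule of each $F(A)$ is $F(B)$ for some $B\leq A$, then $F$ is an embedding.
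\end{lemma}

\begin{proof}
We have $F(B)+F(B')=F(B+B')$, and $F(B)\leq F(B')$ only if $B\leq B'$. So the finitely generated submodules of $F(A)$ have the required form and satisfy the ascending chain condition. Hence they are all the submodules. In particular, the graph of a homomorphism $f:F(A)\to F(A')$ is $F(C)$ for some $C\leq A\oplus A'$. The projection $C\to A$ becomes invertible under $F$, so it is invertible, and $f$ comes from $A\cong C\to A'$.
\end{proof}

\subsection{An ambient module category}
The next result is a variant of Mitchell's embedding theorem \cite{Mit} which keeps track of submodules. Its proof uses transfinite extensions in the manner of \cite{ET}.

\begin{prop}\label{ambient}
Let $X$ be a space over $k$. There are a $k$-algebra $\Lambda_0$ and an embedding $F_0:\mod X\to\Mod\Lambda_0$ whose values have projective dimension at most $1$. If $X$ is hereditary, then the essential image of $F_0$ can be taken to be closed under extensions.
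\end{prop}

\begin{proof}
Put $\sh B=(\mod X)^{\rm op}$, and write $A^\circ$ for $A\in\mod X$ viewed in $\sh B$. Call $W\in\Ind\sh B$ \emph{filtered} if it is the union of a continuous well-ordered chain $0=W_0\leq W_1\leq\cdots$ with all factors in $\sh B$.

Let $W$ be filtered and let $B\in\sh B$. The image of any $f:B\to W$ is in $\sh B$. Indeed, if $f\neq0$, then the least ordinal $\beta$ with $\im f\leq W_\beta$ is a successor $\alpha+1$. The kernel $B'$ of $B\to W_{\alpha+1}/W_\alpha$ is in $\sh B$, and $f(B')\in\sh B$ by induction on $\beta$. Now $\im f$ is an extension of $B/B'$ by $f(B')$.

It follows that $W/B$ is filtered whenever $B\leq W$ is in $\sh B$. For each $W/W_\alpha$ is filtered, so each $B\cap W_\alpha$ is in $\sh B$, and the factors of the chain $(W_\alpha+B)/B$ are the cokernels of the maps $B\cap W_{\alpha+1}\to W_{\alpha+1}/W_\alpha$.

We next construct a filtered $W$ which contains every object of $\sh B$ and satisfies
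\begin{equation}\label{extend}
\text{if $B'\leq B$ in $\sh B$, then every map $B'\to W$ extends to $B$.}
\end{equation}
Let $W(0)$ be the direct sum of a set of representatives for $\sh B$. Obtain $W(n+1)$ from $W(n)$ by pushing out simultaneously along all pairs consisting of a monomorphism $B'\to B$ in $\sh B$ and a map $B'\to W(n)$. Then $W(n+1)/W(n)$ is a direct sum of objects of $\sh B$, and $W=\bigcup_nW(n)$ has the desired properties.

Condition \eqref{extend} is equivalent to $\Ext^1(\sh B,W)=0$. To see the nontrivial direction, take an extension $0\to W\to E\to B\to0$ with $B\in\sh B$, and choose $C\to E$ with $C\in\sh B$ mapping onto $B$. Its restriction to $\ker(C\to B)$ extends to a map $C\to W$, and the difference of the two maps induces a splitting. Consequently, if $B\leq W$ is in $\sh B$, then every map $B\to W$ extends to an endomorphism of $W$: one extends it step by step along a filtration of $W/B$.

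Put $S=\End(W)^{\rm op}$ and $F_0(A)=\Hom(A^\circ,W)$. This functor is exact and faithful. If $\varphi\in F_0(A)$, then $\im\varphi=B^\circ$ for some $B\leq A$, and $\varphi S=F_0(B)$ by the previous paragraph. By Lemma \ref{criterion}, $F_0$ is an embedding in $\Mod S$. For the first assertion, take for $\Lambda_0$ a free $k$-algebra mapping onto $S$, and recall that free algebras are hereditary.

Suppose now that $X$ is hereditary. Then $\Ext^2$ vanishes on $\sh B$, so each $W^n/B$ with $B\in\sh B$ satisfies \eqref{extend}; it is also filtered. Replace $W$ by the direct sum of $\aleph_0$ copies of each of these objects. The properties used above are preserved. In addition we now have $W/B\cong W$ for each $B\leq W$ in $\sh B$, since $B$ lies in a finite subsum. Take $\Lambda_0=S$ for this new $W$. For $A\in\mod X$, an exact sequence $0\to A^\circ\to W\to W\to0$ gives an exact sequence
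\[0\to\Lambda_0\to\Lambda_0\to F_0(A)\to0.\]
Any extension of $F_0(A)$ by $F_0(B)$ is the pushout of this sequence along a map $\Lambda_0\to F_0(B)$, which is given by some $\psi:B^\circ\to W$. Pulling back $W\to W$ along $\psi$ gives a sequence $0\to A^\circ\to C^\circ\to B^\circ\to0$ in $\sh B$, and $\Hom(-,W)$ takes this sequence to that pushout.
\end{proof}

\begin{notation}\label{setup}
Fix $X$, $\Lambda_0$ and $F_0$ as in Proposition \ref{ambient}, and put
\[\Lambda=\begin{pmatrix}\Lambda_0&0&\Lambda_0\\0&k&k\\0&0&k\end{pmatrix},\]
with diagonal idempotents $e_1,e_2,e_3$. A $\Lambda$-module $M$ is a triple $(Me_1,Me_2,Me_3)$, consisting of a $\Lambda_0$-module and two vector spaces, with a linear map $Me_1\oplus Me_2\to Me_3$. It is projective if and only if $Me_1$ is projective and this map is injective.

Let $\sh S$ consist of the modules $(A,0,0)$, where $A$ has a finite filtration with factors in the image of $F_0$. Then $\mod X$ is a full subcategory of $\sh S$, closed under subquotients, and it is all of $\sh S$ if $X$ is hereditary. Moreover:
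\begin{enumerate}
\item[(a)] $\sh S$ is a Serre subcategory of $\Mod\Lambda$ consisting of noetherian modules.
\item[(b)] The modules in $\sh S$ have projective dimension at most $1$.
\item[(c)] No projective module has a nonzero submodule in $\sh S$.
\end{enumerate}
For (b), write $A=P/I$ with $P$ and $I$ projective, so that $(A,0,0)=(P,0,P)/(I,0,P)$.
\end{notation}

\section{Rational actions}

\subsection{Definitions}
Let $\sh Q$ be the quotient category $\Mod\Lambda/\sh S$. Call a submodule $N\leq M$ \emph{cofinite} if $M/N\in\sh S$. By \ref{setup}(b), a cofinite submodule of a projective module is projective. By \ref{setup}(c), if $P$ is projective, then $\Hom_{\sh Q}(M,P)$ is the direct limit of the groups $\Hom_\Lambda(N,P)$ with $N$ cofinite in $M$, and $\Hom_\Lambda(M,P)$ is a subgroup of it.

\begin{defn}
A \emph{rational action} $(D,P)$ consists of a division $k$-algebra $D$, a nonzero projective $\Lambda$-module $P$, and a $k$-algebra map $D\to\End_{\sh Q}(P)$. An \emph{extension} of $(D,P)$ is a rational action $(D',P\oplus M)$, where $D\subseteq D'$, $M$ is a $(D,\Lambda)$-bimodule, and $D$ acts diagonally on $P\oplus M$.
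\end{defn}

The summand $M$ is part of the data, and a homomorphism defined on $P$ will always be extended by zero on $M$. Note that each nonzero element of $D$ acts on $M$ as an actual automorphism. Extensions can be composed. The union of a continuous well-ordered chain of extensions $(D_\alpha,P_\alpha)$, with $P_{\alpha+1}=P_\alpha\oplus M_\alpha$, is an extension of each of its terms: $D_\alpha$ acts diagonally on $P_\alpha\oplus\bigoplus_{\beta\geq\alpha}M_\beta$.

\subsection{Pencils}
We need a test for an element to generate a division ring together with $D$. We obtain one by combining Cohn's theory of free ideal rings with stability in the sense of King \cite{King}.

\begin{defn}
A \emph{pencil} over $D$ is a quadruple $p=(U,Y,a,b)$, where $U$ is a finite-dimensional $k$-space, $Y$ is a finite-dimensional right $D$-space, and $a,b:U\to Y$ are $k$-linear. With the evident morphisms, pencils form an abelian category. The \emph{defect} of $p$ is $\dim_DY-\dim_kU$. A nonzero pencil is \emph{stable} if it has defect $0$ and all its nonzero proper subpencils have positive defect.
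\end{defn}

We write $U_p$ and $Y_p$ for the spaces of $p$. If $D$ acts on a module $M$, or on an object $M$ of $\sh Q$, then $p$ defines a morphism
\[\gamma_p:U_p\otimes M^2\to Y_p\otimes_DM,\qquad u\otimes(m,m')\mapsto a(u)\otimes m+b(u)\otimes m'.\]
In $\sh Q$ this means the morphism given by the matrix $(a\ b)$ after bases are chosen. Let $\Gamma_p\leq U_p\otimes D^2$ be the kernel of $\gamma_p$ for $M=D$. It is a right $D$-space.

\begin{lemma}\label{pencil lemma}
\begin{enumerate}
\item[(a)] If $p$ and $q$ are stable, then
\[\Hom(p,q)=\{T\in\Hom_k(U_p,U_q):\gamma_q(T\otimes1)\Gamma_p=0\}.\]
This is zero unless $p\cong q$, and $\Delta_p=\End(p)$ is a finite-dimensional division $k$-algebra.
\item[(b)] Let $E$ be a $k$-algebra containing $D$, and let $x\in E$. If the matrix $a+bx$ is invertible over $E$ for every stable pencil $(k^n,D^n,a,b)$, then $D$ and $x$ lie in a division subalgebra of $E$.
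\end{enumerate}
\end{lemma}

\begin{proof}
(a) The nonzero subpencil $(U_p,\im\gamma_p)$ has defect at most $0$, so $\gamma_p$ is onto. This gives the formula. The kernel and image of a morphism $p\to q$ have nonnegative defects with sum zero. So a nonzero morphism is an isomorphism.

(b) The coproduct $D\langle x\rangle=D*_kk[x]$ is a fir \cite[Section 5.4]{Cohn1}. It therefore has a universal field of fractions $\sh U$, which is the universal localization of $D\langle x\rangle$ at the square matrices that become invertible over $\sh U$ \cite[Section 7.5]{Cohn2}. It suffices to show that each such matrix $C$ becomes invertible over $E$.

Elementary operations transform $\left(\begin{smallmatrix}c+yz&0\\0&1\end{smallmatrix}\right)$ into $\left(\begin{smallmatrix}c&y\\-z&1\end{smallmatrix}\right)$. Using this repeatedly (Higman's linearization), we may assume that $C=a+bx$ with $a,b\in M_n(D)$. If $(U,Y)$ is a subpencil of $(k^n,D^n,a,b)$, then $C$ maps $U\otimes\sh U$ injectively to $Y\otimes_D\sh U$. Thus every subpencil has nonnegative defect. A minimal nonzero subpencil of defect $0$ is stable, and the subpencils of the quotient again have nonnegative defect. By induction the pencil has a filtration with stable factors. Since $x$ commutes with $k$, changing bases in $k^n$ and $D^n$ makes $C$ block triangular, with diagonal blocks given by stable pencils. Hence $C$ is invertible over $E$.
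\end{proof}

\subsection{Adjoining an endomorphism}
We construct the new element by building its graph, in such a way that all stable pencils become invertible at once.

\begin{prop}\label{adjoin}
Let $(D,P)$ be a rational action, let $A\in\sh S$, and let $\varphi,\psi:P\to A$ be homomorphisms with $\varphi$ onto. There are an extension $(D',P')$ and a nonzero $x\in D'\cap\End_\Lambda(P')$ such that $\varphi x=\psi$ on $P'$. If $\psi=0$, then moreover $xP'$ is the kernel of $\varphi:P'\to A$.
\end{prop}

\begin{proof}
Put $H=\{(u,v)\in P^2:\psi u=\varphi v\}$, a cofinite submodule of $P^2$. Its first projection is $P$. Its second projection is a cofinite submodule $I\leq P$, equal to $\ker\varphi$ if $\psi=0$.

Let $p$ and $q$ range over representatives of the isomorphism classes of stable pencils, including $p_1=(k,D,1,0)$ and $p_2=(k,D,0,1)$. Since $k$ is perfect, each $\Delta_p$ is separable over $k$. So a $(\Delta_p,\Lambda)$-bimodule $N$ is a summand of $\Delta_p\otimes N$, and if $N$ is projective over $\Lambda$, then it is projective as a bimodule.

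The morphism $\gamma_p:U_p\otimes H\to Y_p\otimes_DP$ is a $\Delta_p$-linear epimorphism in $\sh Q$. Choose a submodule $K_p\leq U_p\otimes H$ representing its kernel. Replacing $K_p$ by the finite sum $\Delta_pK_p$ of its translates, we may assume that it is a sub-bimodule. For $p_1$ and $p_2$ we take the actual kernels of the two projections. For a $(D,\Lambda)$-bimodule $M$, the quotient map and $\gamma_p$ give a surjection of $(\Delta_p,\Lambda)$-bimodules
\[\lambda_p:U_p\otimes(H\oplus M^2)\longrightarrow L_p(M)=\bigl((U_p\otimes H)/K_p\bigr)\oplus(Y_p\otimes_DM).\]

We shall construct $(D,\Lambda)$-bimodules $M_0\leq M_1\leq\cdots$, each projective over $\Lambda$ and a summand of the next, and $\Lambda$-modules $G_0\leq G_1\leq\cdots$ with $G_n\leq H\oplus M_n^2$. Writing $C_{p,n}=L_p(M_n)/\lambda_p(U_p\otimes G_n)$, we shall also choose sub-bimodules $N_{p,n}\leq C_{p,n}$, so that for all $p$ and $n$:
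\begin{enumerate}
\item[(i)] $\lambda_p$ is injective on $U_p\otimes G_n$.
\item[(ii)] $N_{p,n}$ is cofinite in $C_{p,n}$ and projective over $\Lambda$.
\item[(iii)] The natural map $C_{p,n}\to C_{p,n+1}$ has kernel $N_{p,n}$, and its image is a complement to $N_{p,n+1}$.
\end{enumerate}

Start with $M_0=G_0=0$. In $\sh Q$ we have $C_{p,0}\cong P^r$, where $r=\dim U_p$. Such an isomorphism is represented by a map from a cofinite submodule of $P^r$ to a quotient of $C_{p,0}$ by a module in $\sh S$. By projectivity this map lifts to $C_{p,0}$, and the lift is injective by \ref{setup}(c). So $C_{p,0}$ has a cofinite projective submodule $N$. Put $N_{p,0}=\{c:\Delta_pc\subseteq N\}$. It is cofinite in $N$ because $\Delta_p$ is finite-dimensional, and hence it is projective. The modules $C_{p_1,0}=P$ and $C_{p_2,0}=I$ are already projective, and for these two pencils we take $N_{p,0}=C_{p,0}$.

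Suppose that stage $n$ has been constructed, and drop the index $n$. Lift the inclusion $N_p\to C_p$ to a bimodule map $s_p:N_p\to U_p\otimes(H\oplus M^2)$. With $U_p^*=\Hom_k(U_p,k)$ and $\Gamma_p^\vee=\Hom_D(\Gamma_p,D)$, put
\[M^+=\bigoplus_p\Gamma_p^\vee\otimes_{\Delta_p}N_p,\qquad Z=\bigoplus_pU_p^*\otimes_{\Delta_p}N_p.\]
Then $M^+$ is a $(D,\Lambda)$-bimodule, projective over $\Lambda$. For $f\in U_p^*$, let $f_1,f_2\in\Gamma_p^\vee$ be the two components of the restriction of $f\otimes1:U_p\otimes D^2\to D^2$ to $\Gamma_p$. Define
\[g:Z\to(H\oplus M^2)\oplus(M^+)^2,\qquad
g(f\otimes\nu)=\bigl((f\otimes1)s_p(\nu),\ f_1\otimes\nu,\ f_2\otimes\nu\bigr).\]
This is well defined because $s_p$ is $\Delta_p$-linear. Set $M_{n+1}=M\oplus M^+$ and $G_{n+1}=G+g(Z)$.

Fix $q$. We have identifications
\begin{align*}
U_q\otimes Z&=\bigoplus_p\Hom_k(U_p,U_q)\otimes_{\Delta_p}N_p,\\
Y_q\otimes_DM^+&=\bigoplus_p\Hom_D(\Gamma_p,Y_q)\otimes_{\Delta_p}N_p.
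\end{align*}
The composite $\lambda_q(1\otimes g)$ induces a bimodule map
\[(\sigma,\theta):U_q\otimes Z\to C_q\oplus(Y_q\otimes_DM^+),\]
whose cokernel is $C_{q,n+1}$. Here $\sigma(T\otimes\nu)$ is the class of $(T\otimes1)s_p(\nu)$, and $\theta=\bigoplus_p\theta_p\otimes1$ with $\theta_p(T)=\gamma_q(T\otimes1)|_{\Gamma_p}$. By Lemma \ref{pencil lemma}(a), $\ker\theta_p=\Hom(p,q)$. Tensoring over a division ring is exact, so
\[\ker\theta=\Delta_q\otimes_{\Delta_q}N_q=1\otimes N_q.\]
On this kernel $\sigma(1\otimes\nu)=\nu$, by the choice of $s_q$. Hence $(\sigma,\theta)$ is injective, which together with (i) at stage $n$ gives (i) at stage $n+1$. We also obtain an exact sequence of bimodules
\[0\to C_q/N_q\to C_{q,n+1}\to\bigoplus_p(\coker\theta_p)\otimes_{\Delta_p}N_p\to0.\]
The last term is projective over $\Lambda$, so the sequence splits. Let $N_{q,n+1}$ be a bimodule complement to $C_q/N_q$. This gives (ii) and (iii), and completes the construction.

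Now put $M=\bigcup_nM_n$, $G=\bigcup_nG_n$ and $P'=P\oplus M$. Then $P'$ is projective. By (i)--(iii), the map $\lambda_p:U_p\otimes G\to L_p(M)$ is injective, with cokernel
\[\varinjlim_nC_{p,n}\cong C_{p,0}/N_{p,0}\in\sh S.\]
For $p_1$ this cokernel is zero, so the first projection $G\to P'$ is bijective. Thus $G$ is the graph of an endomorphism $x$ of $P'$, and $\varphi x=\psi$ because $G\leq H\oplus M^2$. For $p_2$ the cokernel is also zero, so $xP'=I\oplus M$.

Finally, in $\sh Q$ the object $L_p(M)$ is $Y_p\otimes_DP'$ and $\lambda_p$ is $\gamma_p$. Under the identification $G\cong P'$, its restriction to $U_p\otimes G$ is the matrix $a+bx$ of $p$. So this matrix is invertible over $\End_{\sh Q}(P')$ for every stable $p$. In particular $x\neq0$. Lemma \ref{pencil lemma}(b) provides the division algebra $D'$.
\end{proof}

\section{Principal right ideal domains}

For a right Ore domain $R$, we write $\Tors R$ for the category of torsion $R$-modules.

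\begin{prop}\label{domain}
Every rational action has an extension $(D,P)$ such that $R=D\cap\End_\Lambda(P)$ is a simple principal right ideal domain with quotient division ring $D$, and $\sh S$ is equivalent to the category of finitely generated torsion $R$-modules.
\end{prop}

\begin{proof}
Let $(D_0,P_0)$ be the given action. To pass from $(D_n,P_n)$ to $(D_{n+1},P_{n+1})$, first add the summand $D_n\otimes\Lambda^{(\N)}$. Then well-order the triples $(A,\varphi,\psi)$, where $A$ runs through representatives for $\sh S$ and $\varphi,\psi:P_n\to A$ with $\varphi$ onto. Apply Proposition \ref{adjoin} to each triple in turn, taking unions at limit ordinals. Let $(D,P)$ be the union of the $(D_n,P_n)$.

For $A\in\sh S$ put
\[F(A)=\bigcup_n\Hom_\Lambda(P_n,A)\subseteq\Hom_\Lambda(P,A).\]
A nonzero element of $R\cap D_n$ preserves $P_n$ and its chosen complement in $P$, and is bijective on the complement. So $F(A)$ is a right $R$-module under composition. The functor $F$ is exact, since the $P_n$ are projective. It is faithful, since $P_1$ maps onto every $A\in\sh S$.

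The conclusions of Proposition \ref{adjoin} persist under further extensions. Hence, if $\varphi\in F(A)$ has image $B$, then
\begin{equation}\label{dense}
\varphi R=F(B),\qquad\text{and}\qquad\ker\varphi=xP\ \text{ for some nonzero }x\in R.
\end{equation}
By Lemma \ref{criterion}, $F$ is an embedding. By \eqref{dense}, each $F(A)$ is cyclic and torsion.

Let $0\neq r\in R$. Since $r$ is invertible in $\sh Q$, it is injective and $A=P/rP$ is in $\sh S$. The projection $P\to A$ belongs to $F(A)$ and generates it. Its annihilator is $\{s\in R:sP\subseteq rP\}$. For such an $s$, the element $r^{-1}s\in D$ is an actual endomorphism of $P$. So the annihilator is $rR$, and
\[R/rR\cong F(P/rP).\]
Since the image of $F$ is closed under finite direct sums and quotients, it contains every finitely generated torsion module.

A right ideal $J$ containing $r$ corresponds to a submodule $F(B)$ of $F(A)$. So $J$ is the annihilator of the projection $P\to A/B$. By \eqref{dense} this projection has kernel $xP$ for some nonzero $x\in R$, and then $J=xR$ by the previous paragraph. Thus $R$ is a principal right ideal domain.

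An element $d\in D_n$ is represented by a homomorphism on a cofinite submodule $I\leq P_n$. Applying \eqref{dense} to $P_n\to P_n/I$ gives a nonzero $x\in R$ with $dx\in R$. So $D$ is the quotient division ring of $R$.

Finally, suppose that $J$ is a nonzero proper two-sided ideal. Then $R/J\cong F(A)$ with $A\neq0$, and $F(A)$ is killed by a nonzero $r\in J\cap D_n$ for some $n$. Choose $\psi\in F(A)$ which is nonzero on the summand $D_n\otimes\Lambda^{(\N)}$. Since $r$ is bijective on this summand, $\psi r\neq0$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a space over $k$. There is a $k$-algebra $R$ which is a simple principal right ideal domain and has the following properties.
\begin{enumerate}
\item[(a)] $X$ is equivalent to a weakly closed subspace of $\Mod R$ whose saturation is $\Tors R$.
\item[(b)] If $X$ is hereditary, then this subspace equals $\Tors R$.
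\item[(c)] If $X\neq0$, then $R$ is not a left Ore domain.
\end{enumerate}
\end{thm}

\begin{proof}
By Notation \ref{setup}, every ring given by Proposition \ref{domain} satisfies (a) and (b). We may start from the rational action $(k,\Lambda)$, and so obtain $(D,P)$ and $R$. To achieve (c) we perturb this action and apply the proposition a second time.

The exact functors $M\mapsto Me_2$ and $M\mapsto Me_3$ kill $\sh S$, so they factor through $\sh Q$. Thus, for any rational action $(D,P)$, the space $Pe_3$ is a left $D$-space and $Pe_2$ is a $D$-subspace. We regard $Pe_1$ as a $k$-subspace of $Pe_3$; it meets $Pe_2$ in zero.

Suppose that $X\neq0$. Then $R$ has a nonzero nonunit $t$, and $tP=(tPe_1,Pe_2,Pe_3)$ with $tPe_1\neq Pe_1$. Choose a $k$-linear map $f:Pe_1\to D$ vanishing on $tPe_1$, and an element $m\in Pe_1$ with $f(m)=1$. Let
\[\tilde P=(Pe_1,\ Pe_2\oplus D,\ Pe_3\oplus D),\]
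where $Pe_1$ is mapped to $Pe_3\oplus D$ by $v\mapsto(v,f(v))$. This module is projective. It shares the cofinite submodule $tP\oplus(0,D,D)$ with $P\oplus(0,D,D)$. So we obtain a rational action $(D,\tilde P)$, in which $D$ acts diagonally on $Pe_3\oplus D$. The elements $v=(m,1)$ and $v'=(tm,0)$ lie in $\tilde Pe_1$, while
\[w=tv-v'=(0,t)\]
is a nonzero element of $\tilde Pe_2$.

Apply Proposition \ref{domain} to $(D,\tilde P)$, obtaining $(D',P')$ and $R'$. If $R'$ were left Ore, then $t\in D'$ would be a left fraction, so there would be a nonzero $u\in R'$ with $ut\in R'$. Then $uw=(ut)v-uv'$ would lie in $P'e_1\cap P'e_2=0$. This is impossible, since $u$ is invertible on $P'e_3$. So $R'$ satisfies (a), (b) and (c).
\end{proof}

\begin{cor}
A space is equivalent to $\Tors R$ for some simple principal right ideal domain $R$ if and only if it is hereditary and linear over a field.
\end{cor}

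\begin{proof}
One direction is Theorem \ref{main}. Conversely, the center of a simple ring is a field. Also, a principal right ideal domain is right hereditary, and the injective hull of a torsion module is torsion. So $\Tors R$ is hereditary.
\end{proof}

A domain is \emph{right PCI} if $R/J$ is injective for every nonzero right ideal $J$, and it is a \emph{right V-domain} if all its simple right modules are injective. The examples of Cozzens \cite{Coz} have these properties on both sides.

\begin{cor}\label{V cor}
There is a countable simple principal right ideal domain which is right PCI, and over which no nonzero cyclic left module is injective. In particular it is a right V-domain, and it is neither a left V-domain nor left PCI.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $X=\Mod k$. The torsion $R$-modules are then semisimple, so $\Ext^1_R(R/sR,R/rR)=0$ for all nonzero $r,s$. This says that
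\begin{equation}\label{metro}
rR+Rs=R\quad\text{for all nonzero }r,s\in R.
\end{equation}
By the L\"owenheim--Skolem theorem, $R$ has a countable elementary subring $S$. Then $S$ is a right B\'ezout domain, satisfies \eqref{metro}, and is not left Ore, because these are first-order properties. Divisibility in $S$ agrees with divisibility in $R$, so $S$ has the ascending chain condition on principal right ideals. Hence $S$ is a principal right ideal domain. By \eqref{metro} it is simple, and each $S/rS$ with $r\neq0$ is divisible, hence injective by Baer's criterion.

Choose nonzero $r,s\in S$ with $Sr\cap Ss=0$. Then $L=\bigoplus_{n\geq0}Ssr^n$ is a free left ideal of infinite rank. If $C$ is a nonzero cyclic left module, then $C$ is countable and $\Hom_S(L,C)$ is uncountable. So some map $L\to C$ does not extend to $S$.
\end{proof}

\section{The injective spectrum}

\subsection{Three topologies}
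Let $\Inj(X)$ be the set of isomorphism classes of indecomposable injective $X$-modules, and let $E(x)$ represent $x\in\Inj(X)$. The \emph{support} of $M$ is $\supp M=\{x:\Hom(M,E(x))\neq0\}$. Equivalently, $x\in\supp M$ if some nonzero submodule of $E(x)$ is a subquotient of $M$.

The sets $\supp M$ are the open sets of the \emph{Ziegler topology}, and the compact open sets are the supports of the noetherian modules \cite[Corollary 3.9]{Her}, \cite[Corollary 4.5]{Kra}. (Compact spaces need not be Hausdorff.) The Ziegler open sets are also the sets $V(Z)=\bigcup_{M\in\Mod Z}\supp M$ with $Z$ weakly closed. One can identify $\Inj(Z)$ with the open subspace $V(Z)$, compatibly with supports \cite[Proposition 5.12]{Kan1}. The \emph{weak Zariski topology} of \cite{Pap} has all Ziegler open sets as a basis of closed sets. The \emph{Zariski topology} of \cite{Gul1} has the compact ones as a basis of closed sets.

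Write $x\leq y$ if $y$ lies in every Ziegler neighborhood of $x$, and put ${\uparrow}x=\{y:y\geq x\}$. An \emph{upper set} is a union of sets ${\uparrow}x$. Let $\O_x$ denote a noetherian submodule of $E(x)$ which is critical for Krull dimension, and let $d(x)$ be its Krull dimension. Recall that a topological space is \emph{scattered} if every nonempty subset has an isolated point. The following facts are standard; compare \cite{Gul1,Kan1}.

\begin{lemma}\label{topology}
\begin{enumerate}
\item[(a)] In the Ziegler topology, the supports of the nonzero submodules of $\O_x$ form a basis of neighborhoods of $x$. The space $\Inj(X)$ is scattered, and $d$ attains a maximum on each nonempty compact subset.
\item[(b)] If $x\leq y$ and $x\neq y$, then $d(y)<d(x)$. Hence $\leq$ is a partial order with the ascending chain condition.
\item[(c)] The closed sets of the weak Zariski topology are exactly the upper sets.
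\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in\supp M$, then a nonzero submodule of $\O_x$ is a subquotient of $M$. This gives the basis. If $y\in\supp\O_x$ and $y\neq x$, then a nonzero map $\O_x\to E(y)$ is not injective, so $d(y)<d(x)$. This proves (b). It also shows that a point of a subset at which $d$ is least is isolated in that subset. The last part of (a) follows by covering a compact set by the supports of the $\O_x$, for finitely many of its points $x$.

Ziegler open sets are upper sets, and so are their intersections. Conversely, if $y$ is outside an upper set $V$, then each point of $V$ has a Ziegler neighborhood omitting $y$. Hence $V$ is an intersection of Ziegler open sets.
\end{proof}

Thus the weak Zariski topology and the partial order determine each other.

\subsection{Adding a point}
The next lemma plays the role of Kanda's operations on sequences of colored quivers \cite{Kan1,Kan2}. It applies to any space and to families of any cardinality.

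\begin{lemma}\label{point}
Let $X$ be a space over $k$, and let $(A_i)_{i\in I}$ be a family in $\mod X$. There is a space $Y$ over $k$ such that $\mod X$ is a Serre subcategory of $\mod Y$, the set $\Inj(Y)\setminus\Inj(X)$ consists of one point $x$, and the sets
\[\{x\}\cup\bigcup_{i\notin J}\supp A_i\qquad(J\subseteq I\text{ finite})\]
form a basis of Ziegler neighborhoods of $x$.
\end{lemma}

\begin{proof}
Let $\sh G$ be the abelian category of morphisms in $\Mod X$. The objects $(A\to0)$ with $A\in\mod X$ form a Serre subcategory $\sh A$ of $\sh G$. Let $\pi:\sh G\to\sh G/\sh A$ be the quotient functor. Put $N=\bigoplus_iA_i$, and let $\tilde N\in\sh G$ be the identity morphism of $N$. It has no nonzero subobject in $\sh A$.

Let $\sh B$ be the category of triples $(M,V,\theta)$, where $M\in\sh G$, $V$ is a finite-dimensional $k$-space, and $\theta:\pi M\to V\otimes\pi\tilde N$ is an isomorphism. A morphism is a pair of morphisms compatible with the maps $\theta$. Since $\pi$ and $-\otimes\pi\tilde N$ are exact, $\sh B$ is abelian, with kernels and cokernels formed componentwise. The triples with $V=0$ form a Serre subcategory, which we identify with $\sh A\simeq\mod X$.

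Put $\O=(\tilde N,k,1)$. Its nonzero subobjects all have $V=k$, so $\O$ is uniform. They are the objects $\O_{N'}$ with first component $(N'\to N)$, where $N'\leq N$ and $N/N'$ is noetherian. Since $\O/\O_{N'}=N/N'$, the object $\O$ is noetherian.

For any triple $(M,V,\theta)$, the isomorphism $\theta$ is represented by a morphism $M'\to V\otimes\tilde N$ with $M/M'\in\sh A$. So the triple has a three-step filtration, whose outer factors are in $\sh A$ and whose middle factor embeds in $\O^{\dim V}$. It follows that $\sh B$ is essentially small and that its objects are noetherian. It also follows that a uniform object either has a nonzero subobject in $\sh A$, or shares a nonzero subobject with $\O$. Thus $Y=\Ind\sh B$ has exactly one new point, the injective hull $x$ of $\O$.

The sets $\supp\O_{N'}$ form a basis of neighborhoods of $x$. Apart from $x$, such a set is the union of the supports of the noetherian quotients of $N'$. For $N'=\bigoplus_{i\notin J}A_i$ we obtain the set in the statement. For any $N'$, there is a finite $J$ with $N=N'+\bigoplus_{i\in J}A_i$, because $N/N'$ is noetherian. Then each $A_i$ with $i\notin J$ is a quotient of $N'$, so $\supp\O_{N'}$ contains one of the sets in the statement.
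\end{proof}

\begin{thm}\label{spectra}
\begin{enumerate}
\item[(a)] A partially ordered set $T$ is isomorphic to $\Inj(X)$ for some space $X$ if and only if it has the ascending chain condition. One can arrange that every upper set is Ziegler open.
\item[(b)] A countable topological space $T$ is homeomorphic to some $\Inj(X)$, with the Ziegler topology, if and only if it is scattered and has a basis of compact open sets.
\end{enumerate}
In both cases $X$ can be taken over $k$.
\end{thm}

\begin{proof}
The conditions are necessary by Lemma \ref{topology}. For sufficiency in (a), give $T$ the topology whose open sets are the upper sets. It is scattered, by the ascending chain condition. So in both cases, by successively removing isolated points, we can well-order $T=\{x_\alpha\}$ so that each $T_\alpha=\{x_\beta:\beta<\alpha\}$ is open.

We claim that for each $x=x_\alpha$ there are compact open sets $C_i\subseteq T_\alpha$ such that the sets $\{x\}\cup\bigcup_{i\notin J}C_i$, with $J$ finite, form a basis of open neighborhoods of $x$. In case (a), take the sets ${\uparrow}y$ with $y>x$, each repeated infinitely often.

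In case (b), countability gives compact open neighborhoods $W_0\supseteq W_1\supseteq\cdots$ of $x$ in $T_{\alpha+1}$ whose intersection lies in every neighborhood of $x$. They form a basis at $x$. Indeed, suppose that $W$ is an open neighborhood and that no $W_n\setminus W$ is empty. Each of these sets is compact, and so has a last point in the well-ordering. These last points cannot decrease forever, so one of them lies in every $W_n$ but not in $W$, a contradiction. Now fix an enumeration of $T$ by natural numbers. Choose a compact open $C_n\subseteq W_n\cap T_\alpha$ which contains the compact set $W_n\setminus W_{n+1}$, and also those of the first $n$ points of $T$ that lie in $W_n\cap T_\alpha$. Then $W_m=\{x\}\cup\bigcup_{n\geq m}C_n$ for all $m$, which proves the claim.

We now construct spaces $X_\alpha$ over $k$ with $\Inj(X_\alpha)=T_\alpha$, such that each $\mod X_\alpha$ is a Serre subcategory of the later ones. Start with $X_0=0$. Given $X_\alpha$, write $C_i=\supp A_i$ with $A_i\in\mod X_\alpha$, and obtain $X_{\alpha+1}$ from Lemma \ref{point}. At a limit ordinal, let $\mod X_\alpha$ be the union of the preceding categories. Each of its uniform objects occurs at an earlier stage, so $\Inj(X_\alpha)$ is the union of the open subspaces $T_\beta$ with $\beta<\alpha$. The last space in this chain has spectrum $T$.
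\end{proof}

Countability cannot be omitted from part (b). The following example is in the spirit of the compact scattered spaces of Dow and Watson \cite{DW}.

\begin{example}\label{uncountable example}
Choose infinite sets $S_f\subseteq\N$, indexed by the functions $f:\N\to\N$, with pairwise finite intersections. Take isolated points $(n,m)\in\N^2$, points $y_n$ with basic neighborhoods $Y_{n,j}=\{y_n\}\cup\{(n,m):m>j\}$, and points $z_f$ with basic neighborhoods
\[Z_{f,j}=\{z_f\}\cup\bigcup_{n\in S_f,\ n\geq j}Y_{n,f(n)}.\]
These neighborhoods are compact, and the space is Hausdorff. Its one-point compactification $T$ is scattered and has a basis of compact open sets.

Suppose that $T=\Inj(X)$ with the Ziegler topology. Let $N_n$ be the largest submodule of $\O_\infty$ whose support omits $y_n$. This support is compact, hence closed, so it omits some point $(n,f(n))$. For this function $f$, choose a nonzero $N\leq\O_\infty$ with support in $T\setminus Z_{f,0}$. If $n\in S_f$, then $N\leq N_n$, so $\supp N$ omits $(n,f(n))$. But each of the basic compact sets above contains only finitely many of the points $(n,f(n))$ with $n\in S_f$. So these points converge to $\infty$, although $\supp N$ is a neighborhood of $\infty$.\qed
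\end{example}

\section{Topologically irreducible spaces}

Following \cite{Pap}, we call $X$ \emph{topologically irreducible} if $\Inj(X)$ is irreducible in the weak Zariski topology. By Lemma \ref{topology}(c), a generic point for this topology is the same as a least element.

\begin{thm}\label{irreducible}
The following are equivalent for a partially ordered set $T$.
\begin{enumerate}
\item[(a)] $T\cong\Inj(X)$ for a topologically irreducible affine space $X$.
\item[(b)] $T\cong\Inj(\Mod R)$ for a $k$-algebra $R$ which is a simple principal right ideal domain.
\item[(c)] $T$ has the ascending chain condition and a least element.
\end{enumerate}
In \emph{(b)} one can arrange that every upper set is Ziegler open.

For a countable topological space $T$, conditions \emph{(a)} and \emph{(b)} hold for the Ziegler topology if and only if $T$ is scattered, has a basis of compact open sets, and has a point whose only neighborhood is $T$.
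\end{thm}

\begin{proof}
(b)$\Rightarrow$(a): Let $\eta$ be the injective hull of $R$. Every nonzero right ideal is isomorphic to $R$, and so has full support. Hence the only Ziegler neighborhood of $\eta$ is the whole spectrum, and $\eta$ is a least element.

(a)$\Rightarrow$(c): If $X\simeq\Mod R$, then $\Inj(X)=\supp R$ is Ziegler compact. So $d$ attains its maximum at some point $x$, which is then minimal. In the weak Zariski topology, $\{x\}$ and the sets $\{z:z\leq y\}$ are open. By irreducibility $\{x\}$ meets each of them, so $x$ is a least element. The chain condition is Lemma \ref{topology}(b).

(c)$\Rightarrow$(b): Remove the least element of $T$, and realize what remains as $\Inj(X)$ by Theorem \ref{spectra}(a). Let $R$ be given by Theorem \ref{main}. An indecomposable injective $R$-module other than $\eta$ has a nonzero torsion submodule, and hence a nonzero submodule in $\Mod X$. So $\Inj(\Mod R)$ consists of the Ziegler open subspace $\Inj(X)$ and the point $\eta$, whose only neighborhood is the whole space.

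The last assertion is proved in the same way, using Theorem \ref{spectra}(b). Here the complement of the distinguished point is open, because a scattered space is $T_0$.
\end{proof}

\begin{cor}
There is a simple principal right ideal domain whose injective spectrum has an irreducible Zariski closed subset with no generic point. This spectrum is not a spectral space in either the Zariski or the Ziegler topology.
\end{cor}

\begin{proof}
Let $T$ consist of a least element, two incomparable elements $x$ and $x'$, and an infinite antichain $V$ lying above both. Realize $T$ by Theorem \ref{irreducible}, with every upper set Ziegler open. The compact open sets are the finite unions of sets ${\uparrow}y$. So $V={\uparrow}x\cap{\uparrow}x'$ is an intersection of two compact open sets which is not compact. It is Zariski closed, and the Zariski topology on it is the cofinite topology. Hence it is irreducible and has no generic point.
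\end{proof}

We finish with two examples, which show that both the word ``affine'' and the word ``irreducible'' matter in Theorem \ref{irreducible}.

\begin{example}\label{limit example}
Let $X$ realize an infinite descending chain $y_0>y_1>\cdots$, with every upper set Ziegler open. Then $X$ is topologically irreducible but has no generic point. By induction each $d(y_n)$ is finite, and these numbers are unbounded. So every noetherian module has finite Krull dimension, while $X$ has Krull dimension $\omega$ in the sense of \cite{Pap}. There is no $\omega$-critical module, since a nonzero noetherian submodule and the quotient by it would both have finite dimension. Thus \cite[Theorem 5.3]{Pap} requires the dimension of $X$ to be attained by a noetherian module, as it is when $X$ is affine.\qed
\end{example}

\begin{example}\label{reducible example}
Let $R$ be right noetherian. Then $\Inj(\Mod R)$ is the union of the sets $V(\Mod R/\p)$ for the finitely many minimal primes $\p$. Each of these has a least element, by \cite[Example 5.6]{Pap} and Theorem \ref{irreducible}. So if $x$ and $x'$ are minimal points, then ${\uparrow}x\cap{\uparrow}x'=V(\Mod R/J)$, where $J$ is a sum of two minimal primes \cite[Lemma 4.8]{Pap}. In particular, this intersection is a finite union of sets ${\uparrow}z$.

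This is not the only obstruction. Let $T$ have elements $x,x',z,w$ and $y_\alpha$ for $\alpha<\omega_1$, with the order generated by
\[x<z,\quad x'<z,\quad x<w,\quad z<y_\alpha,\quad w<y_\alpha,\quad y_\beta<y_\alpha\ \ (\alpha<\beta).\]
Then $T$ has the ascending chain condition, $T={\uparrow}x\cup{\uparrow}x'$, and ${\uparrow}x\cap{\uparrow}x'={\uparrow}z$. Suppose that $T=\Inj(\Mod R)$, so that ${\uparrow}z=V(\Mod R/J)$. Choose $\O=\O_w$ with support omitting $x$, $x'$ and $z$. Every proper quotient of $\O$ is supported on the $y_\alpha$, and so is killed by a power of $J$. Also $\O J^n\neq0$ for all $n$, since $w\notin{\uparrow}z$. Hence $\{y_\alpha:\alpha<\omega_1\}$ is the union of the compact sets $\supp(\O/\O J^n)$. The function $d$ attains a maximum on each nonempty one, and $d(y_\alpha)$ increases strictly with $\alpha$. So each of these sets is countable, a contradiction.\qed
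\end{example}

\end{document}
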